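\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\rev}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{Degree sequences in node-connectivity augmentation by one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a $(k-1)$-connected undirected graph $G$, a set $F$ of new edges is
\textbf{augmenting} if $G+F$ is $k$-connected. V\'egh gave a polynomial-time
algorithm for finding a cheapest augmenting set under node-induced costs, and
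conjectured that the degree sequences of the cheapest sets form a base
polyhedron. We prove this conjecture. More generally, we show that the upper
bounds on the degrees that can be met by an augmenting set are the integer points
of a contrapolymatroid, which can be read off from the Gallai--Edmonds
decomposition of an auxiliary graph. This gives polynomial-time algorithms, with
$k$ part of the input, for degree-constrained augmentation by one and for deciding
whether a node of a $k$-connected graph can be split off completely without
destroying $k$-connectivity.
\end{abstract}

\section{Introduction}

In a connectivity augmentation problem one looks for a smallest set of new edges
whose addition gives a graph a prescribed connectivity. For undirected
edge-connectivity the problem was solved by Watanabe and Nakamura \cite{WN}. Frank
\cite{Frank92} showed, using the splitting-off theorem of Lov\'asz \cite{Lovasz},
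that the degree sequences of the solutions are governed by a contrapolymatroid.
This explains why degree bounds and costs on the nodes make the problem no harder.
Frank and Jord\'an \cite{FJ} obtained similar results for the node-connectivity of
digraphs, and Frank and V\'egh \cite{FV} gave a combinatorial algorithm for
increasing the node-connectivity of a digraph by one.

Undirected node-connectivity is much less well understood. Jord\'an \cite{Jordan}
gave an additive approximation algorithm for increasing the connectivity by one,
and Jackson and Jord\'an \cite{JJ} solved the problem for every fixed target $k$.
When $k$ is part of the input and the graph is arbitrary, the complexity is still
unknown; see \cite{KT} for a recent account. V\'egh \cite{Vegh} proved a min-max
formula and gave a polynomial-time algorithm for the case when the input graph is
$(k-1)$-connected.

We work in this last setting. Let $G=(V,E)$ be a $(k-1)$-connected graph with at
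least $k+1$ nodes. A \textbf{link} is an edge joining two distinct non-adjacent
nodes of $G$, and a set $F$ of links is \textbf{augmenting} if $G+F$ is
$k$-connected. The \textbf{degree sequence} of $F$ is the vector
$d_F\in\Zset_+^V$ that counts the links of $F$ at each node. A weight function
$w:V\to\Rset_+$ defines a \textbf{node-induced cost}, in which the link $uv$ costs
$w(u)+w(v)$. V\'egh extended his algorithm to such costs. In the closing remarks
of \cite{Vegh} he conjectured that \emph{the degree sequences of the minimum cost
augmenting sets form a base polyhedron}, as they do in the other augmentation
problems mentioned above.

Being able to minimize node-induced costs does not tell us which integer vectors
are degree sequences of augmenting sets. In particular, it does not solve either
of the two problems below.

\begin{problem}[\textbf{Degree-constrained augmentation by one}]\label{prob:deg}
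Given a $(k-1)$-connected graph $G=(V,E)$ with $|V|\ge k+1$, bounds
$m:V\to\Zset_+$ and weights $w:V\to\Rset_+$, find a minimum cost augmenting set $F$
with $d_F\le m$, or decide that there is none.
\end{problem}

\begin{problem}[\textbf{Complete splitting-off}]\label{prob:split}
Given a $k$-connected graph $G'$ with at least $k+2$ nodes and a node $s$ of even
degree, decide whether the neighbours of $s$ can be paired up so that adding the
pairs to $G'-s$ as edges gives a $k$-connected graph.
\end{problem}

Our main result (Theorem \ref{thm:main}) is that Problem \ref{prob:deg} is
feasible if and only if $m$ lies in a contrapolymatroid, which we construct in
polynomial time. Moreover, degree bounds never increase the number of links
needed: if some augmenting set obeys them, then so does an augmenting set of
minimum size. V\'egh's conjecture follows (Corollary \ref{cor:conj}), and so do
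polynomial-time algorithms for both problems. We also solve the variant of Problem
\ref{prob:split} in which no parallel edges may be created. We do not settle the
corresponding questions for input graphs that are not $(k-1)$-connected.

The proof uses the method of \cite{FV,Vegh}: one first covers a cross-free
subfamily of the separators, called a skeleton, and then covers the others by
flipping pairs of links. In \cite{Vegh} the skeleton is handled with Fleiner's
theorem on symmetric chain covers \cite{Fleiner}, which rests on a reduction to
matchings. Our new step is a matching model of the whole skeleton, including the
separators with many components, that keeps track of the degree at every node.
Lemmas \ref{lem:large}, \ref{lem:order} and \ref{lem:flip} are variants of results
in \cite{Vegh}. We prove them here because our skeleton is built by a different
rule, which keeps the flipping argument short.

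Section \ref{sec:versions} relates the two problems to each other and to the
covering of pairs of node sets. Section \ref{sec:crossfree} describes the covers
of a cross-free family of separators by matchings. In Section \ref{sec:skeleton}
we construct the skeleton and show that its covers can be turned into covers of
all separators without changing any degree. The main theorem and its consequences
are derived in Section \ref{sec:main}.

\subsection{Notation}

Input graphs are simple, $k\ge1$, and every graph is regarded as $0$-connected. We
write $X-Y$ for set difference and $x(Z)=\sum_{v\in Z}x(v)$. Two node sets are
\textbf{non-adjacent} if they are disjoint and no edge of $G$ joins them. In
intermediate steps we use multisets of links, whose degrees are counted with
multiplicity.

A function $p:2^V\to\Zset$ with $p(\emptyset)=0$ is \textbf{supermodular} if
$p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)$ for all $X,Y\subseteq V$. Its \textbf{base
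polyhedron} is
\[
B(p)=\{x\in\Rset^V:\ x(V)=p(V),\ x(Z)\ge p(Z)\text{ for every }Z\subseteq V\}.
\]
If $p$ is also monotone increasing, then omitting the equation gives a
\textbf{contrapolymatroid}. The polyhedron $B(p)$ is non-empty and integral, and
each of its non-empty faces is again an integral base polyhedron; see
\cite{FrankBook}. We use the Gallai--Edmonds theorem in the following form.

\begin{thm}[{\cite[Section 3.2]{LP}}]\label{thm:GE}
In any graph $H$ one can find in polynomial time a vertex set $A$ with the
following properties.
\begin{enumerate}[(a)]
\item Every even component of $H-A$ has a perfect matching.
\item If $D$ is an odd component of $H-A$ and $z$ is a vertex of $D$, then $D-z$
has a perfect matching.
\item The vertices of $A$ can be matched to distinct odd components of $H-A$.
\end{enumerate}
\end{thm}

\section{Augmenting sets, splittings and covers}\label{sec:versions}

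\begin{thm}\label{thm:versions}
Problem \ref{prob:split} reduces to Problem \ref{prob:deg} in polynomial time.
\end{thm}
\begin{proof}
The graph $G=G'-s$ is $(k-1)$-connected. Let $m$ be the incidence vector of the set
of neighbours of $s$. In a good pairing, the pairs that are not edges of $G$ form
an augmenting set with degrees at most $m$. Conversely, such an augmenting set is a
matching on the neighbours of $s$. It misses an even number of them, and these can
be paired arbitrarily.
\end{proof}

From now on $G=(V,E)$ is $(k-1)$-connected, $n=|V|\ge k+1$, and $t=n-k+1$. Thus
\begin{equation}\label{eq:size}
|X|+|Y|\le t\quad\text{whenever $X$ and $Y$ are non-empty and non-adjacent.}
\end{equation}
A \textbf{pair} is an ordered pair $P=(X_P,Y_P)$ of non-empty non-adjacent sets
with $|X_P|+|Y_P|=t$. Its \textbf{reverse} is $\rev P=(Y_P,X_P)$. We say that $P$
\textbf{contains} $(u,v)$ if $u\in X_P$ and $v\in Y_P$. A link \textbf{covers} $P$
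if it has one end in $X_P$ and the other in $Y_P$. A set of links is augmenting if
and only if every pair is covered by one of its links.

By \eqref{eq:size}, $Y_P$ consists of all nodes outside $X_P$ that have no
neighbour in $X_P$, and vice versa. Hence either set of a pair determines the
other, and
\[
X_P\subseteq X_Q\iff Y_P\supseteq Y_Q
\]
for any two pairs. In this case we write $P\le Q$. The pairs $P$ and $Q$ are
\textbf{dependent} if $X_P\cap X_Q\ne\emptyset$ and $Y_P\cap Y_Q\neq\emptyset$. For
dependent pairs let
\[
P\wedge Q=(X_P\cap X_Q,\ Y_P\cup Y_Q),\qquad P\vee Q=(X_P\cup X_Q,\ Y_P\cap Y_Q).
\]
Each of these consists of two non-empty non-adjacent sets, and the four sizes add
up to $2t$. So both are pairs by \eqref{eq:size}. Two pairs \textbf{cross} if they
are dependent and incomparable. Note that $P$ crosses $Q$ if and only if $\rev P$
crosses $\rev Q$, and that a pair comparable with $Q$ is never dependent with
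$\rev Q$.

\begin{lemma}\label{lem:three}
Let $P$ and $Q$ be pairs that are both dependent with a pair $T$. If
$X_P\cap X_Q\cap X_T\ne\emptyset$ and $X_T\not\subseteq X_P\cup X_Q$, then $P$ and
$Q$ are dependent.
\end{lemma}
\begin{proof}
The pairs $P$ and $Q\wedge T$ are dependent, and
\[
P\vee(Q\wedge T)=\bigl(X_P\cup(X_Q\cap X_T),\ Y_P\cap(Y_Q\cup Y_T)\bigr).
\]
If $Y_P\cap Y_Q=\emptyset$, then this pair has the same second set as $P\vee T$.
The first sets then agree as well, which gives $X_T\subseteq X_P\cup X_Q$, a
contradiction.
\end{proof}

A \textbf{separator} is a set $S$ of $k-1$ nodes such that $G-S$ is disconnected.
The node sets of the components of $G-S$ are the \textbf{pieces} of $S$. The
separator of a pair $P$ is $V-X_P-Y_P$, so the pairs of a separator are obtained by
dividing its pieces into two non-empty groups. For a piece $C$ of $S$ let
$C^*=V-S-C$. As $(C,C^*)$ is a pair, $C$ determines $C^*$ and $S$. In particular,
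distinct separators have no common piece.

A multiset of links \textbf{covers} a separator if it covers all of its pairs.
Equivalently, the links between the pieces form a connected graph on the set of
pieces. A pair is \textbf{small} if its separator has exactly two pieces. Both sets
of a small pair induce connected subgraphs of $G$.

\begin{lemma}\label{lem:large}
If two crossing pairs have different separators, then both are small.
Consequently, every pair that crosses a small pair is small.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be dependent pairs with separators $S\ne S'$, and suppose that $S$
has at least three pieces. We show that $P$ and $Q$ are comparable. The argument
rests on the following observation.
\begin{itemize}
\item[$(*)$] If $C_1,C_2,C_3$ are distinct pieces of $S$ such that $C_1$ meets
$X_Q$ and $C_2$ meets $Y_Q$, then $C_3\cap S'=\emptyset$.
\end{itemize}
Indeed, both $(C_1,C_1^*)$ and $(C_1\cup C_3,\,C_1^*-C_3)$ are dependent with $Q$.
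Their meets with $Q$ both have total size $t$, so $|C_3\cap X_Q|=|C_3-Y_Q|$. This
proves $(*)$.

Choose pieces $C_1\subseteq X_P$ and $C_2\subseteq Y_P$ that meet $X_Q$ and $Y_Q$,
respectively. Since $S\ne S'$ and $|S|=|S'|$, some piece of $S$ meets $S'$. By
$(*)$ it is $C_1$ or $C_2$, and after reversing both pairs if necessary we may
assume that it is $C_1$. Let $C_3$ be any piece other than $C_1$ and $C_2$. It is
connected and avoids $S'$, so it lies in $X_Q$ or in $Y_Q$. If it were in $X_Q$,
then $(*)$ applied to $C_3,C_2,C_1$ would give $C_1\cap S'=\emptyset$. Hence
$C_3\subseteq Y_Q$. Now $(*)$ applied to $C_1,C_3,C_2$ shows that $C_2$ avoids $S'$,
so $C_2\subseteq Y_Q$ too. Therefore $Y_P\subseteq C_1^*\subseteq Y_Q$, that is,
$Q\le P$.

The second statement follows because the two pairs of a separator with two pieces
do not cross each other.
\end{proof}

\section{Matching description of the covers of a cross-free family}
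\label{sec:crossfree}

Two distinct separators \textbf{cross} if a pair of one crosses a pair of the
other. In this section $\cK$ is a \textbf{cross-free} family of separators, that is,
no two of its members cross.

Let $C$ and $C'$ be pieces of two different separators. We say that they
\textbf{face} each other if $C^*\subseteq C'$. This means that
$(C^*,C)\le(C',(C')^*)$, so it is equivalent to $(C')^*\subseteq C$, and the
relation is symmetric. For a node $u\notin S$, let $S[u]$ denote the piece of $S$
that contains $u$. The separator $S$ \textbf{separates} $u$ and $v$ if they lie in
different pieces of $S$.

\begin{lemma}\label{lem:order}
The members of $\cK$ that separate two given nodes $u$ and $v$ can be listed as
$S_1,\dots,S_h$ so that $S_i[v]$ faces $S_j[u]$ and $S_i[u]\subsetneq S_j[u]$
whenever $i<j$. In particular, $|\cK|\le n^3$.
\end{lemma}
\begin{proof}
Let $S\neq S'$ be two such members. If $S[v]$ faces $S'[u]$, then
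$S[u]\subseteq S[v]^*\subseteq S'[u]$, and hence $S[u]\subsetneq S'[u]$. Suppose
that $S[v]$ does not face $S'[u]$. The pairs $(S[v]^*,S[v])$ and $(S'[u],S'[u]^*)$
both contain $(u,v)$, so they are comparable, and thus $S'[u]\subseteq S[v]^*$. The
set $S'[u]$ is connected, avoids $S$ and contains $u$, so $S'[u]\subsetneq S[u]$.

We have shown that the pieces containing $u$ form a chain, and that $S[v]$ faces
$S'[u]$ exactly when $S[u]\subsetneq S'[u]$. This gives the required order, and
$h\le n$. The bound on $|\cK|$ follows because every separator separates some two
nodes.
\end{proof}

We now define an auxiliary graph $H=H(\cK)$, whose vertices are called
\textbf{ports}. A separator $S\in\cK$ with $c$ pieces has $2c-2$ ports, and each of
them has a set of \textbf{allowed pieces}.
\begin{itemize}
\item For every piece $C$ of $S$ there is one port whose only allowed piece is $C$.
\item For each of the other $c-2$ ports, every piece of $S$ is allowed.
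\end{itemize}
Two ports of different separators are adjacent in $H$ if an allowed piece of one
faces an allowed piece of the other. There are no other edges. A port \textbf{sees}
the nodes of $G$ that lie in its allowed pieces.

An \textbf{anchored matching} is a matching of $H$ together with a map that assigns
to each unmatched port a node that it sees, called its \textbf{anchor}. The
\textbf{load} of an anchored matching is the vector in $\Zset_+^V$ that counts the
ports anchored at each node.

\begin{thm}\label{thm:matching}
\leavevmode
\begin{enumerate}[(a)]
\item If a set $F$ of links covers every member of $\cK$, then there is an anchored
matching whose load is $d_{F'}$ for some $F'\subseteq F$.
\item Given an anchored matching with load $x$, one can find in polynomial time a
multiset $F$ of links with $d_F=x$ that covers every member of $\cK$.
\end{enumerate}
\end{thm}
\begin{proof}
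(a) For each $S\in\cK$ choose a set $F_S\subseteq F$ that forms a spanning tree on
the $c$ pieces of $S$. The links of $F_S$ have $2c-2$ ends in total, and every piece
contains at least one of them. So these ends can be put in bijection with the ports
of $S$ in such a way that each end lies in an allowed piece of its port. For a link
$e=uv\in F_S$, let $z(S,e,u)$ be the port that corresponds to its end $u$.

Let $F'$ be the union of the sets $F_S$, and let $e=uv\in F'$. List the separators
$S$ with $e\in F_S$ as $S_1,\dots,S_h$ in the order given by Lemma \ref{lem:order}.
For $i<h$ the ports $z(S_i,e,v)$ and $z(S_{i+1},e,u)$ are adjacent, and we match
them. We anchor $z(S_1,e,u)$ at $u$ and $z(S_h,e,v)$ at $v$. Doing this for every
$e\in F'$ uses each port exactly once, and the load is $d_{F'}$.

(b) We label every port by one of its allowed pieces. The two ends of a matching
edge get pieces that face each other, and an unmatched port gets the piece that
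contains its anchor. Consider $S\in\cK$ with $c$ pieces. The multiplicities of its
pieces as labels are positive integers with sum $2c-2$, so they are the degrees of
a tree on the set of pieces. Hence the ports of $S$ can be divided into $c-1$
\textbf{couples} whose labels are the edges of this tree.

Every port is in exactly one couple and in at most one matching edge. The couples
and the matching edges therefore form alternating cycles, and alternating paths
that begin and end with a couple. Consider a stretch $z_1,z_1',z_2,z_2',\dots$ of
such a path or cycle, where $z_iz_i'$ is a couple and $z_i'z_{i+1}$ is a matching
edge. Let $C_i$ and $C_i'$ be the labels of $z_i$ and $z_i'$. Then
\begin{equation}\label{eq:chain}
C_i\subseteq (C_i')^*\subseteq C_{i+1},
\end{equation}
and $C_i\ne C_{i+1}$ because they are pieces of different separators. So there are
no cycles.

Let $z_1,z_1',\dots,z_h,z_h'$ be one of the paths. Its end ports are unmatched; let
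their anchors be $u\in C_1$ and $v\in C_h'$. By \eqref{eq:chain} we have $u\in C_i$
for every $i$, and reading the path backwards gives $v\in C_i'$ for every $i$. Thus
$uv$ is a link, and it joins the two labels of every couple on the path. Let $F$
consist of one such link for each path. Then $d_F=x$. For each $S\in\cK$, every edge
of the chosen tree is realized by a link of $F$, so $F$ covers $S$.
\end{proof}

\section{Reduction to a skeleton}\label{sec:skeleton}

In this section we construct a cross-free family whose covers have the same degree
sequences as the covers of all separators. There may be exponentially many pairs,
so we handle families of pairs implicitly, by means of the next lemma.

\begin{lemma}\label{lem:lattice}
Let $\cT$ be a set of pairs, $F$ a multiset of links, and $U,W\subseteq V$
non-empty sets. Consider the pairs $P$ with $U\subseteq X_P$ and $W\subseteq Y_P$
that cross no member of $\cT$ and are not covered by $F$. These pairs are closed
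under $\wedge$ and $\vee$. In polynomial time one can decide whether there is such a
pair, and if so, find the least and the greatest one.
\end{lemma}
\begin{proof}
We encode two sets $X,Y\subseteq V$ by Boolean variables $a_x$, meaning $x\in X$, and
$b_y$, meaning $y\notin Y$. We require $a_x$ to be true for $x\in U$ and $b_y$ to be
false for $y\in W$. We also require $a_x\Rightarrow b_y$ whenever $x=y$ or $xy$
belongs to $E$ or to $F$.

Fix $u\in U$ and $v\in W$, and let $T\in\cT$. Whether a pair $(X,Y)$ containing
$(u,v)$ avoids crossing $T$ can also be expressed by implications.
\begin{itemize}
\item If $u\in X_T$ and $v\in Y_T$, the condition is that $X\subseteq X_T$ or
$X\supseteq X_T$. We require $a_x\Rightarrow a_{x'}$ for all $x\notin X_T$ and
$x'\in X_T$.
\item If $u\in X_T$ and $v\notin Y_T$, the condition is that $Y\cap Y_T=\emptyset$ or
$Y\supseteq Y_T$. We require $b_y\Rightarrow b_{y'}$ for all $y,y'\in Y_T$.
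\item If $u\notin X_T$ and $v\in Y_T$, the condition is that $X\cap X_T=\emptyset$ or
$X\supseteq X_T$. We require $a_x\Rightarrow a_{x'}$ for all $x,x'\in X_T$.
\item If $u\notin X_T$ and $v\notin Y_T$, the condition is that $X\cap X_T=\emptyset$
or $Y\cap Y_T=\emptyset$. We require $a_x\Rightarrow b_y$ for all $x\in X_T$ and
$y\in Y_T$.
\end{itemize}
The satisfying assignments are closed under coordinatewise minimum and maximum,
which correspond to $\wedge$ and $\vee$. By \eqref{eq:size} they all have
$|X|+|Y|\le t$, and the pairs we are looking for are those with equality. As
$|X|+|Y|=n+\sum_x a_x-\sum_y b_y$, maximizing it is a maximum closure problem,
which is a minimum cut problem \cite{Picard}. The optimal closed sets form a
lattice, whose least and greatest elements are given by the two extreme minimum
cuts.
\end{proof}

\paragraph{\textsc{skeleton construction}}
Let $\cH_0$ be the family of all pairs. Given $\cH_{i-1}$, call one of its members
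\textbf{active} if it is small and crosses some member of $\cH_{i-1}$. If there is
an active member, let $T_i$ be one for which $|Y_{T_i}|$ is minimum, and let
\[
\cH_i=\{P\in\cH_{i-1}:\ P\text{ crosses neither $T_i$ nor $\rev{T_i}$}\}.
\]
We stop at the first family $\cH_q$ that has no active member. The
\textbf{skeleton} $\cK$ is the set of separators of the members of $\cH_q$.

\medskip
Each $\cH_i$ is closed under reversal. By Lemma \ref{lem:lattice}, it also contains
the meet and the join of any two of its members that are dependent.

\begin{lemma}\label{lem:skeleton}
The skeleton $\cK$ is cross-free. The pairs $T_1,\dots,T_q$ and the family $\cK$
can be computed in polynomial time.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:large}, a pair that is not small is never discarded, and a small
pair is discarded together with its reverse. So $\cH_q$ consists of all pairs of the
members of $\cK$. Two crossing members of $\cH_q$ with different separators would be
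small, and hence active. This shows that $\cK$ is cross-free.

For $i<j$, the pair $T_j$ crosses neither $T_i$ nor $\rev{T_i}$. It is different
from both, because it crosses a member of $\cH_i$. Thus the separators of
$T_1,\dots,T_q$ are distinct and form a cross-free family, so $q\le n^3$ by Lemma
\ref{lem:order}.

Let $\cH$ be the current family. For nodes $u,v,y$, let $M(u,v,y)$ be the greatest
member $P$ of $\cH$ with $u\in X_P$ and $v,y\in Y_P$, if there is one. By Lemma
\ref{lem:lattice} we can list these pairs in polynomial time.

Suppose that $T$ is an active member with $|Y_T|$ minimum, and that it crosses
$P\in\cH$. Let $(u,v)$ be contained in both, and take $y\in Y_T-Y_P$ and
$y'\in Y_P-Y_T$. The second set of $M(u,v,y)$ is a subset of $Y_T$ that contains $y$,
so this pair crosses $P$. By Lemma \ref{lem:large} it is active, and hence it equals
$T$. In the same way, $M(u,v,y')$ crosses $T$. We can therefore find the next pair
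$T_i$, or conclude that none exists, by testing the pairs of the list against each
other.

Finally let $\cH=\cH_q$ and $S\in\cK$. Take a piece $C$ of $S$ and nodes $u\in C^*$
and $v\in C$. The meet of the pairs $M(u,v,y)$, $y\in C$, is $(C^*,C)$. The minimal
ones among them pairwise cross, so they have a common separator, which is also the
separator of their meet. Hence $S$ is the separator of a pair in the list.
\end{proof}

A \textbf{flip} replaces two links $x_1y_1$ and $x_2y_2$ by the links $x_1y_2$ and
$x_2y_1$. It does not change the degree sequence.

\begin{lemma}\label{lem:flip}
Let $1\le i\le q$. If a multiset $F$ of links covers every member of $\cH_i$, then it
can be transformed in polynomial time, by at most $n^2$ flips, into a multiset of
links that covers every member of $\cH_{i-1}$.
\end{lemma}
\begin{proof}
Write $\cH=\cH_{i-1}$ and $T=T_i$. By Lemma \ref{lem:large} and the choice of $T$,
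\begin{equation}\label{eq:min}
\text{every $P\in\cH$ that crosses a small member of $\cH$ is small and has
$|Y_P|\ge|Y_T|$.}
\end{equation}

\begin{claim}\label{cl:corner}
If $P\in\cH$ crosses $T$ and $X_P\cap Y_T\neq\emptyset$, then
$Y_P\cap X_T\ne\emptyset$.
\end{claim}
\begin{proof}
The sets $X_P\cap Y_T$ and $Y_P\cup X_T$ are non-empty and non-adjacent. If $Y_P$ and
$X_T$ were disjoint, then \eqref{eq:size} would give
$1+|Y_P|+|X_T|\le t=|X_T|+|Y_T|$, contrary to \eqref{eq:min}.
\end{proof}

Suppose that $F$ does not cover every member of $\cH$. An uncovered member crosses
$T$ or $\rev T$, so the family
\[
\cU=\{P\in\cH:\ P\text{ crosses $T$ and is not covered by $F$}\}
\]
is non-empty. Let $P_0$ be a minimal member of $\cU$, and let $P_1\ge P_0$ be a
maximal member of $\cU$. An uncovered member of $\cH$ is never comparable with $T$,
so it belongs to $\cU$ as soon as it is dependent with $T$. Hence $P_0$ can be found
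by applying Lemma \ref{lem:lattice} with $U=\{u\}$ and $W=\{v\}$ for all $u\in X_T$
and $v\in Y_T$. Then $P_1$ can be found by applying it with $U=X_{P_0}$ and
$W=\{v\}$ for all $v\in Y_T$.

The pairs $P_0\wedge T$ and $P_1\vee T$ are in $\cH$ and are comparable with $T$.
So they are in $\cH_i$, and they are covered by links $x_1y_1$ and $x_2y_2$ of $F$,
respectively. As $P_0$ and $P_1$ are uncovered, we can name the ends so that
\[
x_1\in X_T\cap X_{P_0},\qquad y_1\in Y_T-Y_{P_0},\qquad
x_2\in X_T-X_{P_1},\qquad y_2\in Y_T\cap Y_{P_1}.
\]
Since $P_0\le P_1$, for both $j=0$ and $j=1$ we have
\begin{equation}\label{eq:ends}
x_1\in X_{P_j},\qquad y_2\in Y_{P_j},\qquad x_2\notin X_{P_j},\qquad
y_1\notin Y_{P_j}.
\end{equation}
In particular, the four ends are distinct. Both $x_1y_2$ and $x_2y_1$ join $X_T$ to
$Y_T$, so they are links. Let $F'$ be the result of the flip. Call a member of $\cH$
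\textbf{lost} if it is covered by $F$ but not by $F'$. The only links of $F$ that can
cover a lost pair are $x_1y_1$ and $x_2y_2$.

\begin{claim}\label{cl:first}
No lost pair is covered by $x_1y_1$.
\end{claim}
\begin{proof}
Suppose that $Q$ is such a pair. After reversing it if necessary, we may assume that
it contains $(x_1,y_1)$. As $F'$ does not cover $Q$, we have $x_2\notin X_Q$ and
$y_2\notin Y_Q$, so $Q$ crosses $T$. Write $P=P_1$. Both $P$ and $Q$ are small by
\eqref{eq:min}. They are dependent by Lemma \ref{lem:three}, because
$x_1\in X_P\cap X_Q\cap X_T$ and $x_2\in X_T-(X_P\cup X_Q)$.

Consider $R=(P\wedge Q)\vee T\in\cH$, whose second set is $(Y_P\cup Y_Q)\cap Y_T$.
Both $R$ and $P$ contain $(x_1,y_2)$, while $x_2\in X_R-X_P$ and $y_1\in Y_R-Y_P$.
Thus $R$ crosses $P$, and \eqref{eq:min} gives
\begin{equation}\label{eq:union}
Y_T\subseteq Y_P\cup Y_Q.
\end{equation}

Next we show that $X_Q\cap Y_T=\emptyset$. Suppose that $a\in X_Q\cap Y_T$. Then
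$a\in Y_P$ by \eqref{eq:union}, and $Y_Q$ meets $X_T$ by Claim \ref{cl:corner}. So
$\rev Q$ and $P\vee T$ are dependent. The second set of $P\vee T$ is $Y_P\cap Y_T$,
which misses $y_1$, so these two pairs do not cross by \eqref{eq:min}. Hence one of
$X_Q$ and $Y_P\cap Y_T$ contains the other. As $x_1\in X_Q-Y_T$, we get
$Y_P\cap Y_T\subseteq X_Q$. By \eqref{eq:union}, $Y_T$ now lies in $X_Q\cup Y_Q$ and
meets both sets. This is impossible, since $T$ is small and so $Y_T$ induces a
connected subgraph. Exchanging the roles of $P$ and $Q$, and of $y_1$ and $y_2$,
shows that $X_P\cap Y_T=\emptyset$ as well.

Let $J=P\vee Q\in\cH$. We have just seen that $X_J\cap Y_T=\emptyset$. A link that
covers $J$ covers $P$ or $Q$, so the only candidates in $F$ are $x_1y_1$ and $x_2y_2$.
But $y_1$ and $y_2$ lie in neither $X_J$ nor $Y_J$. Hence $F$ does not cover $J$, and
$J$ crosses $T$ or $\rev T$. It is not dependent with $\rev T$, so $J\in\cU$. Since
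$J\ge P_1$ and $y_2\in Y_{P_1}-Y_J$, this contradicts the maximality of $P_1$.
\end{proof}

\begin{claim}\label{cl:second}
No lost pair is covered by $x_2y_2$.
\end{claim}
\begin{proof}
Suppose that a lost pair $Q$ contains $(x_2,y_2)$. Then $x_1\notin X_Q$ and
$y_1\notin Y_Q$. Write $P=P_0$. We have $y_2\in Y_P\cap Y_Q\cap Y_T$ and
$y_1\in Y_T-(Y_P\cup Y_Q)$, so Lemma \ref{lem:three}, applied to the reverses of the
three pairs, shows that $P$ and $Q$ are dependent.

Let $J=P\wedge Q\in\cH$. A link of $F$ that covers $J$ does not cover $P$, so it has
one end in $X_P\cap X_Q$ and the other in $Y_Q$. It is not $x_1y_1$ by Claim
\ref{cl:first}, and it is not $x_2y_2$ because $x_2\notin X_P$. Hence $F$ does not
cover $J$, and $J$ crosses $T$ or $\rev T$. In the second case $\rev J$ crosses $T$
and its first set contains $y_2\in Y_T$, so $X_J$ meets $X_T$ by Claim
\ref{cl:corner}. In either case $J$ is dependent with $T$, and therefore $J\in\cU$.
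Since $J\le P_0$ and $x_1\in X_{P_0}-X_J$, this contradicts the minimality of $P_0$.
\end{proof}

By Claims \ref{cl:first} and \ref{cl:second}, $F'$ covers every member of $\cH$ that
$F$ covers. In particular it covers every member of $\cH_i$, so the step can be
repeated. By \eqref{eq:ends}, $(x_1,y_2)$ was contained in an uncovered member of
$\cH$ before the flip, and it is contained in none from now on. Hence the process
stops after at most $n^2$ flips.
\end{proof}

Applying Lemma \ref{lem:flip} for $i=q,q-1,\dots,1$ gives the result of this section.

\begin{cor}\label{cor:flip}
Given a multiset of links that covers every member of the skeleton, one can find in
polynomial time a multiset of links with the same degree sequence that covers every
pair. \qed
\end{cor}

\section{Degree sequences of augmenting sets}\label{sec:main}

Let $\cK$ be the skeleton and let $H=H(\cK)$. Take the set $A$ of ports given by
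Theorem \ref{thm:GE}, and let $\cD$ be the set of odd components of $H-A$. For
$\cD'\subseteq\cD$, let $\Gamma_A(\cD')$ be the set of ports in $A$ that have a
neighbour in a member of $\cD'$. Let $\Gamma_V(\cD')$ be the set of nodes of $G$ that
are seen by a port in a member of $\cD'$. For $Z\subseteq V$ define
\begin{equation}\label{eq:p}
p(Z)=\max\{|\cD'|-|\Gamma_A(\cD')|:\ \cD'\subseteq\cD,\ \Gamma_V(\cD')\subseteq Z\}.
\end{equation}
This is the deficiency of a bipartite graph, so it can be evaluated in polynomial
time.

\begin{lemma}\label{lem:p}
The function $p$ is monotone increasing and supermodular, with $p(\emptyset)=0$ and
$p(V)=|\cD|-|A|$.
\end{lemma}
\begin{proof}
Monotonicity is clear, and $p(\emptyset)=0$ because every port sees a node. Let
$\cD_1$ and $\cD_2$ attain the maximum for $Z_1$ and $Z_2$. Then $\cD_1\cap\cD_2$ and
$\cD_1\cup\cD_2$ are feasible in \eqref{eq:p} for $Z_1\cap Z_2$ and $Z_1\cup Z_2$, so
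supermodularity follows from the submodularity of $|\Gamma_A(\cdot)|$. Finally, by
Theorem \ref{thm:GE}(c) we have $|A-\Gamma_A(\cD')|\le|\cD-\cD'|$ for every $\cD'$,
with equality for $\cD'=\cD$.
\end{proof}

An \textbf{assignment} maps every $D\in\cD$ to an element of
$\Gamma_A(\{D\})\cup\Gamma_V(\{D\})$, using each port of $A$ at most once. It is
\textbf{full} if it uses every port of $A$. Its \textbf{load} is the vector in
$\Zset_+^V$ that counts the components mapped to each node. The entries of the load
of a full assignment add up to $p(V)$.

\begin{lemma}\label{lem:assign}
\leavevmode
\begin{enumerate}[(a)]
\item If $F$ is augmenting, then there is an assignment with load at most $d_F$.
\item For $m\in\Zset_+^V$, there is an assignment with load at most $m$ if and only
if $m(Z)\ge p(Z)$ for every $Z\subseteq V$. In this case there is also a full one.
\item Given a full assignment with load $x$, one can find in polynomial time an
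augmenting set $F$ with $d_F=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Theorem \ref{thm:matching}(a) there is an anchored matching with load at most
$d_F$. Every $D\in\cD$ has an odd number of ports, so one of them is matched to $A$
or is unmatched. Map $D$ to the partner or the anchor of this port.

(b) Replace each node $v$ by $m(v)$ copies. By Hall's theorem, the assignment exists
if and only if $|\Gamma_A(\cD')|+m(\Gamma_V(\cD'))\ge|\cD'|$ for every
$\cD'\subseteq\cD$. Since $m\ge0$, this is the stated condition. To get a full
assignment, start from the bipartite matching between $A$ and $\cD$ given by Theorem
\ref{thm:GE}(c), and enlarge it along augmenting paths until it covers $\cD$. The
ports of $A$ stay covered.

(c) If $D$ is mapped to $a\in A$, match $a$ to a neighbour in $D$. If $D$ is mapped to
$v\in V$, choose a port of $D$ that sees $v$ and anchor it at $v$. By Theorem
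\ref{thm:GE}(a) and (b), the remaining ports have a perfect matching. This gives an
anchored matching with load $x$. Theorem \ref{thm:matching}(b) and Corollary
\ref{cor:flip} turn it into a multiset $F$ of links with $d_F=x$ that covers every
pair. It has $p(V)/2$ elements. By (a) and (b), every augmenting set has at least
$p(V)/2$ links, so no link is repeated in $F$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The minimum size of an augmenting set is $p(V)/2$. For every $m\in\Zset_+^V$ the
following are equivalent.
\begin{enumerate}[(i)]
\item There is an augmenting set $F$ with $d_F\le m$.
\item There is an augmenting set $F$ of minimum size with $d_F\le m$.
\item $m(Z)\ge p(Z)$ for every $Z\subseteq V$.
\end{enumerate}
The degree sequences of the augmenting sets of minimum size are exactly the integer
points of $B(p)$, and these are exactly the loads of the full assignments.
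\end{thm}
\begin{proof}
By Lemma \ref{lem:assign}(a) and (b), (i) implies (iii), and every augmenting set has
at least $p(V)/2$ links. If (iii) holds, then Lemma \ref{lem:assign}(b) and (c) give
an augmenting set with exactly $p(V)/2$ links and degrees at most $m$. As (iii) holds
for all large enough $m$, the minimum size is $p(V)/2$, and (iii) implies (ii).
Clearly (ii) implies (i).

If $F$ is an augmenting set of minimum size, then $d_F\in B(p)$ by the above. If $x$
is an integer point of $B(p)$, then $x\ge0$, and there is a full assignment with load
at most $x$. Both vectors have sum $p(V)$, so the load equals $x$. Finally, the load
of a full assignment is the degree sequence of an augmenting set of minimum size by
Lemma \ref{lem:assign}(c).
\end{proof}

V\'egh's conjecture is a direct consequence. If some links have cost zero, then they
can be added freely to an optimal solution, so in that case ties have to be broken by
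size.

\begin{cor}\label{cor:conj}
Let $w:V\to\Rset_+$, and let $B_w$ be the face of $B(p)$ on which $wx$ is minimum.
If $w$ is positive, then the degree sequences of the minimum cost augmenting sets are
exactly the integer points of the integral base polyhedron $B_w$. For arbitrary
$w\ge0$, the same holds for the minimum cost augmenting sets that have the fewest
links.
\end{cor}
\begin{proof}
The cost of $F$ is $wd_F$. By Theorem \ref{thm:main} with $m=d_F$, for every
augmenting set $F$ there is one of minimum size, say $F'$, with $d_{F'}\le d_F$. It is
no more expensive than $F$. If $w$ is positive and $F$ is not of minimum size, then
$F'$ is strictly cheaper. So in both cases the sets in question are the cheapest
among the augmenting sets of minimum size, and the last statement of Theorem
\ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:alg}
Problems \ref{prob:deg} and \ref{prob:split} can be solved in polynomial time.
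Moreover, given lower and upper bounds on the degrees and a convex function
$\varphi_v:\{0,\dots,n\}\to\Rset$ for each node $v$, one can find in polynomial time
an augmenting set that minimizes $\sum_v\varphi_v(d_F(v))$ among those of minimum
size that obey the bounds, or decide that there is none.
\end{cor}
\begin{proof}
The full assignments are the integer flows in a bipartite network in which every
member of $\cD$ supplies one unit, every port of $A$ receives exactly one unit, and
the nodes of $V$ receive the rest. The bounds and the costs concern only the amounts
received by the nodes, so the second problem is a minimum cost flow problem with
convex costs. By Theorem \ref{thm:main} and Lemma \ref{lem:assign}(c), an optimal flow
yields an optimal set of links. Problem \ref{prob:deg} is a special case, because by
Theorem \ref{thm:main} it has an optimal solution of minimum size whenever it is
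feasible. Problem \ref{prob:split} follows by Theorem \ref{thm:versions}.
\end{proof}

The pairing found for Problem \ref{prob:split} may contain two nodes that are already
adjacent. The matching model can also exclude this.

\begin{cor}\label{cor:simple}
In Problem \ref{prob:split}, one can decide in polynomial time whether there is a
pairing for which the resulting graph is simple and $k$-connected.
\end{cor}
\begin{proof}
Let $G=G'-s$, and let $N$ be the set of neighbours of $s$. We need an augmenting set
that is a perfect matching on $N$. Form a graph $H^+$ by adding the nodes of $N$ to
$H$. Join each port to the nodes of $N$ that it sees, and join two nodes of $N$ if
they are non-adjacent in $G$. We show that the required set exists if and only if
$H^+$ has a perfect matching.

Given such a set $F$, Theorem \ref{thm:matching}(a) yields a matching of $H^+$ that
covers exactly the ports and the ends of some $F'\subseteq F$. The links of $F-F'$
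complete it to a perfect matching. Conversely, a perfect matching of $H^+$ consists
of an anchored matching and some links. By Theorem \ref{thm:matching}(b) it gives a
multiset of links that covers the skeleton and whose degree sequence is the incidence
vector of $N$. Corollary \ref{cor:flip} turns this into the required set.
\end{proof}

\section{Conclusion}

For augmentation by one, all information on the degrees of the smallest solutions is
contained in a single bipartite graph, obtained from the Gallai--Edmonds decomposition
of $H(\cK)$. We have not tried to optimize the running time, and we do not claim a
faster algorithm than that of \cite{Vegh} for the problem without degree bounds.

We do not know whether the degree sequences of the smallest augmenting sets form a
base polyhedron for an arbitrary input graph. This is true for $k=n-3$. In that case
the complement of the augmented graph is a square-free simple $2$-matching, and the
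degree sequences of these form a jump system of constant parity by a theorem of
Kobayashi, Szab\'o and Takazawa \cite{KST}. Our proof uses $(k-1)$-connectivity in two
ways: one link is enough to cover a pair, and either set of a pair determines the
other. The flipping argument depends on both facts, so an extension to larger
deficiencies would need a replacement for Lemma \ref{lem:flip}.

\end{document}
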